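# Complete Fairness on Large Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-party computation with complete fairness when the input domain grows with the security parameter. Gordon, Hazay, Katz and Lindell gave a completely fair protocol for Yao's millionaires' problem on domains of polynomial size. We show that this restriction cannot be removed. Every $r$-message protocol that compares numbers in $\{0,\dots,N\}$ has error at least $\frac1{16}(\frac1r-\frac1N)$, whatever cryptographic assumptions it uses. More generally, we associate a linear program with each Boolean function and show that its value bounds the number of messages from below. For a class that includes all monotone functions, a new protocol in the dealer model meets this bound up to a polynomial. This characterizes complete fairness for the class on arbitrary domains. We also rule out set disjointness and inner product, although both are fair at every fixed input length.

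**Key Words:** Secure Computation, Complete Fairness, Millionaires' Problem, Round Complexity

## 1 Introduction

Two millionaires want to learn who is richer and nothing else (Yao 1982). General protocols for secure computation keep their inputs private, but they allow one party to learn the answer and then leave. A protocol is *completely fair* if leaving gains nothing: a cheating party can do no more than it could by handing some input to a trusted third party.

Cleve (1986) showed that some functions have no completely fair protocol. Gordon, Hazay, Katz and Lindell (2011) discovered that the millionaires' problem does have one. Their protocol steps through the possible inputs one at a time, so it is efficient only on domains of polynomial size. It leaves open the problem in its usual form: can two $n$-bit integers be compared fairly in polynomially many rounds? To our knowledge, neither such a protocol nor a lower bound growing with the domain has been found.

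The later theory does not answer this question. Asharov, Beimel, Makriyannis and Omri (2015) characterized the fair Boolean functions on a *fixed* domain. Comparison, set disjointness and inner product pass their test at every input length.

We study how the number of messages depends on the function when the domain is arbitrary. At each stage, each party has some advantage in guessing the output, and security limits how far one party can be ahead of the other. Adding these limits over the stages gives a linear program with no time index. We call its value the *fairness margin*. Our results are as follows.

- **A characterization.** A Boolean function with margin $\mu$ needs $\Omega(1/\mu)$ messages. Conversely, suppose each party has a lowest and a highest input, as is true of every monotone function. Then $O(\mu^{-2}\log(1/\varepsilon))$ messages suffice for error $\varepsilon$ in the standard dealer model. Such a function is therefore fair in polynomially many rounds exactly when its margin, computed with a negligible tolerance, is at least an inverse polynomial.

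- **The millionaires' problem.** Comparing $n$-bit integers with complete fairness is impossible in polynomially many rounds. With $N+1$ possible values, $N$ polynomial and negligible error, at least $N$ messages are needed. A protocol that works outward from the middle of the domain shows that this bound is tight.

- **Other basic functions.** On $n$-bit inputs, neither set disjointness nor inner product has a completely fair protocol with polynomially many rounds.

The lower bounds hold for computational security, with or without trusted setup. The attacker follows the protocol and, at most, quits at a fixed time.

### 1.1 Related Literature

Closest to our work is Gordon et al. (2011). Their first protocol handles every function on a polynomial-size domain that has no embedded XOR, meaning no $2\times2$ submatrix equal to XOR or its complement. We determine which functions in this class remain fair when the size restriction is dropped. Their second protocol hides a geometrically distributed round at which the output is released. They also prove a superlogarithmic lower bound on rounds, but it requires an embedded XOR and so does not apply to comparison.

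For fixed domains, Asharov, Lindell and Rabin (2013), Agrawal and Prabhakaran (2013) and Makriyannis (2014) extended Cleve's obstruction. Asharov (2014) gave a geometric analysis of the hidden-round protocol. Asharov et al. (2015) then proved that a Boolean function on a fixed domain is fair if and only if the all-zero or all-one vector lies in the affine span of its rows or of its columns. The obstruction we identify applies to functions that satisfy this condition.

Gordon and Katz (2012) showed that every efficiently computable Boolean function can be computed with any inverse-polynomial error. They also proved impossibility results on superpolynomial domains. One concerns a function with a large range. Another concerns equality, which already lacks complete fairness on fixed domains.

Our general protocol borrows the dealer, the backup outputs and the geometric round from Gordon et al. (2011). It also uses a device of Asharov et al. (2015), who alter one party's backup just before the hidden round. Its first phase, which gives each party a small input-dependent head start, is new to our knowledge.

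Section 2 sets out the model, and Section 3 gives the characterization. Section 4 treats the millionaires' problem and the other examples. Section 5 explains how the dealer is removed, and Section 6 concludes.

## 2 The Environment

### 2.1 The Real Execution

Let $X$ and $Y$ be finite sets and let $f:X\times Y\to\{0,1\}$. Party $P_1$ holds $x\in X$, party $P_2$ holds $y\in Y$, and both should output $f(x,y)$. We view $f$ as a matrix with rows $X$ and columns $Y$. An input is *constant* if its row or column is constant.

A protocol delivers $r\ge2$ messages, addressed alternately to the two parties. Messages may be empty. We consider two models.

- In the *plain model*, each message is sent by the other party, who may withhold it. We allow any setup that is independent of the inputs, such as correlated randomness.
- In the *dealer model*, both parties first give their inputs to a trusted dealer, who generates and delivers the messages. A party may stop the dealer before the first message, or just after any message it receives.

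A party whose opponent quits must still output a bit. Its *backup* after $t$ messages is the bit it outputs if no later message reaches it. Write $a_t$ for the backup of $P_1$ and $b_t$ for that of $P_2$. A message changes only its recipient's backup, and $a_r,b_r$ are the final outputs. In both models and for every $t$, party $P_1$ can learn $a_t$ while making $P_2$ output $b_t$, and vice versa. We call this *quitting at $t$*.

### 2.2 The Ideal Execution

In the ideal execution, a simulator takes the place of the corrupted party. If that party is $P_1$, the simulator submits some $x'\in X$ without knowing $y$. It then receives $f(x',y)$ and produces an output, while the honest party outputs $f(x',y)$. The case of $P_2$ is symmetric.

**Definition 1.** A protocol is *$\varepsilon$-secure* against a class of adversaries if the following hold.

1. When both parties are honest, each outputs $f(x,y)$ with probability at least $1-\varepsilon$.
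2. Each adversary in the class has a simulator such that, for every honest input, the real and ideal laws of the pair (corrupted party's output, honest party's output) are within total variation distance $\varepsilon$.

When no class is named, we mean all adversaries. An adversary is *simple* if it runs the protocol honestly on some input, either quits at a fixed $t$ or runs to the end, and outputs its own backup after $t$ messages.

### 2.3 Discussion

Our lower bounds use only simple adversaries. These are efficient whenever the protocol is, and the pair in Definition 1 then consists of two bits. On two bits, computational indistinguishability implies negligible total variation distance. Hence every completely fair protocol, in the usual computational sense, is $\varepsilon$-secure against simple adversaries for a negligible $\varepsilon$.

Some definitions let the ideal adversary cancel the computation before learning anything. This makes no difference here, because the honest party can replace a cancellation by the value of $f$ at a default input for its opponent.

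We write $s\approx_\delta s'$ for $|s-s'|\le\delta$. For matrices $\Lambda$ on $X\times X$ and $\Gamma$ on $Y\times Y$, we write
$$(\Lambda f)(x,y)=\sum_{x'}\Lambda(x,x')f(x',y),\qquad(\Gamma f)(x,y)=\sum_{y'}\Gamma(y,y')f(x,y').$$

## 3 The Fairness Margin

Security forces the law of a backup to depend on the opponent's input only through the output $z=f(x,y)$, up to a small error. In the next lemma, $A_t^z(x)$ and $B_t^z(y)$ approximate the probabilities that $a_t=1$ and $b_t=1$. The differences $d_t$ and $e_t$ measure the parties' advantages.

**Lemma 1.** *Suppose an $r$-message protocol for $f$ is $\varepsilon$-secure against simple adversaries. There are numbers $A^z_t(x),B_t^z(y)\in[0,1]$ such that, with $d_t=A_t^1-A_t^0$ and $e_t=B_t^1-B_t^0$, the following hold.*

1. *We have $d_0=e_0=0$ and $d_r=e_r=1$. If message $t$ goes to $P_1$ then $e_t=e_{t-1}$, and otherwise $d_t=d_{t-1}$.*
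2. *For each $t$ there are nonnegative matrices $\Lambda_t,\Gamma_t$ with row sums at most $2$, and functions $u_t,\bar v_t$ with values in $[-1,1]$, such that for all $x,y$,*
$$\big(e_t(y)-d_t(x)\big)f(x,y)\approx_{8\varepsilon}(\Lambda_tf)(x,y)+u_t(x)-B_t^0(y),\tag{1}$$
$$\big(d_t(x)-e_t(y)\big)f(x,y)\approx_{8\varepsilon}(\Gamma_tf)(x,y)-A_t^0(x)+\bar v_t(y).\tag{2}$$

*Proof.* See Appendix A.1. ∎

The matrices are nonnegative because they come from a simulator's choice of input. Each party's advantage must rise from zero to one, and only one party moves at a time. Averaging (1) and (2) over the protocol therefore leaves a gap of order $1/r$.

**Definition 2.** The *fairness margin* $\mu_\varepsilon(f)$ is the largest $\mu\in[0,1]$ for which the system
$$\big(h(y)-g(x)-\mu\big)f(x,y)\approx_\varepsilon(\Lambda f)(x,y)+u(x)+v(y),\tag{R1}$$
$$\big(g(x)-h(y)-\mu\big)f(x,y)\approx_\varepsilon(\Gamma f)(x,y)+\bar u(x)+\bar v(y),\tag{R2}$$
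imposed for all $x,y$, has a solution. Here $g,h$ take values in $[0,1]$, the functions $u,v,\bar u,\bar v$ take values in $[-1,1]$, and $\Lambda,\Gamma$ are nonnegative with row sums at most $1$.

This is a linear program. Its value is nondecreasing in $\varepsilon$ and is at least $\min\{\varepsilon,1\}$.

**Proposition 1.** *If $f$ has an $r$-message protocol that is $\varepsilon$-secure against simple adversaries, then $\mu_{4\varepsilon}(f)\ge 1/(2r+2)$.*

*Proof.* See Appendix A.2. ∎

### 3.1 Implementation

We now turn a solution of the linear program into a protocol.

**Definition 3.** The function $f$ is *anchored* if there are $x_0,x_1\in X$ and $y_0,y_1\in Y$ such that, for $b\in\{0,1\}$, we have $f(x_b,y)=b$ for every nonconstant $y$ and $f(x,y_b)=b$ for every nonconstant $x$.

A function is anchored whenever it has a pointwise smallest and largest row, and a pointwise smallest and largest column. This covers every function on bit strings that is monotone, in either direction, in each input bit. Examples are comparison, disjointness and all linear threshold functions.

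Fix a solution of (R1)–(R2) with $\mu>0$, and set
$$\eta=\tfrac18,\qquad c=\tfrac\mu4,\qquad\alpha=\tfrac{\mu^2}{256}.$$
The dealer computes $z=f(x,y)$ and runs two phases. All random choices are independent. A party with a constant input always outputs that constant, and the backups below apply to the other inputs.

**Phase 1.** There are $m+1$ messages, with $m$ even. Odd messages go to $P_1$ and even messages go to $P_2$. The dealer draws $\tau\in\{1,\dots,m\}$ with probabilities $\pi_t$ proportional to $(1+c)^t$.

Messages $\tau$ and $\tau+1$ each carry one bit, called the recipient's *hint*. All other messages are blank. The hint in message $\tau+1$ is uniform. The hint in message $\tau$ equals $1$ with probability
$$\tfrac12+\eta\big(g(x)z-\bar u(x)\big)\ \text{ if it goes to }P_1,\qquad\tfrac12+\eta\big(h(y)z-v(y)\big)\ \text{ if it goes to }P_2.$$
A party's backup is a fair coin until its hint arrives, and is the hint afterwards.

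**Phase 2.** There are $\ell$ rounds. Each has a message to $P_2$ followed by a message to $P_1$. The dealer draws $i^*\ge1$ with $\Pr(i^*=i\mid i^*\ge i)=\alpha$ and proceeds as follows.

| Round | Message to $P_2$ | Backup of $P_2$ | Message to $P_1$ | Backup of $P_1$ |
|---|---|---|---|---|
| $i<i^*$ | blank | hint | a uniform *candidate* bit with probability $c$, otherwise blank | this round's candidate if there is one, otherwise the hint |
| $i=i^*$ | "reset" | fair coin | the candidate $z$ | this round's candidate |
| $i>i^*$ | "final", with $z$ | $z$ | "final", with $z$ | $z$ |

A party that receives a hint cannot tell whether its hint came first or second. The two cases have nearly equal weight, so its own advantage is offset by the advantage its opponent may already have. Conditions (R1) and (R2) say that this offset leaves room of order $\mu$. Phase 2 uses that room to hide the true output among uniform candidates.

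**Proposition 2.** *Let $f$ be anchored, let $0<\varepsilon\le\frac12$, and let $\mu=\mu_\varepsilon(f)$. For suitable $m$ and $\ell$, the protocol above is $\varepsilon$-secure and has $O(\mu^{-2}\log(1/\varepsilon))$ messages.*

*Proof.* See Appendix A.3. ∎

Let $R_\varepsilon(f)$ be the least number of messages in an $\varepsilon$-secure dealer protocol for $f$. The two propositions give our characterization.

**Theorem 1.** *There is an absolute constant $C$ such that, for every anchored $f$ and every $0<\varepsilon\le\frac12$,*
$$\frac1{2\mu_{4\varepsilon}(f)}-1\ \le\ R_\varepsilon(f)\ \le\ \frac{C\log(1/\varepsilon)}{\mu_\varepsilon(f)^2}.$$
*A sequence $(f_n)$ of anchored functions has dealer protocols with polynomially many messages and negligible error if and only if $\mu_{\varepsilon(n)}(f_n)\ge1/\mathrm{poly}(n)$ for some negligible $\varepsilon(n)$. This condition is necessary for all Boolean functions, including under computational security in the plain model.*

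For sufficiency in the second statement, apply Proposition 2 with error $\max\{\varepsilon(n),2^{-n}\}$.

### 3.2 An Illustrative Example

**Example 1.** A large domain need not make the margin small. Take any Boolean function $F$, give $P_1$ an extra bit $s$, and set $f((x,s),y)=F(x,y)\oplus s$. Add two columns $y_b$ with $f((x,s),y_b)=b$, and two rows $x_b$ that equal $b$ everywhere. The result is anchored.

The vector $w=f((x,0),\cdot)+f((x,1),\cdot)$ does not depend on $x$. Take $\mu=g=\frac14$, $h=0$ and $v=-w/2$. The left side of (R2) vanishes. Condition (R1) holds exactly because
$$-\tfrac12f((x,s),\cdot)=\tfrac12f((x,1-s),\cdot)+v,\qquad-\tfrac12f(x_b,\cdot)=\tfrac12w-\tfrac b2+v,$$
and $w/2$ is an average of two rows. So $O(\log(1/\varepsilon))$ messages suffice on a domain of any size.

## 4 Functions with a Small Margin

### 4.1 The Millionaires' Problem

For comparison, it is best to apply Lemma 1 directly, since this gives the exact leading constant.

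**Theorem 2.** *Let $f$ have no embedded XOR and have $N+1\ge2$ distinct rows. If an $r$-message protocol for $f$ is $\varepsilon$-secure against simple adversaries, then*
$$\varepsilon\ \ge\ \frac1{16}\Big(\frac1r-\frac1N\Big).$$

*Proof.* See Appendix B.1. ∎

The proof adds up a party's advantage over all of its inputs. The sum must rise from zero to $N$. One party's sum can exceed the other's only by the total change in a default probability across the domain, and that change is at most one. Each message therefore adds at most one unit, apart from the error.

Comparison of $n$-bit integers has $N=2^n-1$. With polynomially many messages, its error is at least an inverse polynomial, so complete fairness is impossible. More generally, a sequence of functions without embedded XOR can be fair in polynomially many rounds only if it has polynomially many distinct rows. After duplicate inputs are merged, these are the functions covered by Gordon et al. (2011).

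If $r\le N-1$, Theorem 2 gives $\varepsilon\ge1/(16N^2)$. For polynomial $N$, negligible error thus requires $r\ge N$. This bound is attained.

**Proposition 3.** *Let $N\ge2$, $X=\{0,\dots,N\}$, $Y=\{1,\dots,N\}$ and $f(x,y)=\mathbf 1[x\ge y]$. There is a $0$-secure dealer protocol for $f$ with $N$ messages.*

*Proof.* See Appendix B.2. ∎

### 4.2 A Dual Bound

For other functions, one can bound the margin with a single test matrix.

**Proposition 4.** *Let $T:X\times Y\to\mathbb R$ satisfy*
$$\sum_yT(x,y)f(x',y)\ge0\ \text{ for all }x,x',\qquad\sum_xT(x,y)f(x,y')\ge0\ \text{ for all }y,y'.$$
*Then*
$$\mu_\varepsilon(f)\sum_{x,y}T(x,y)f(x,y)\ \le\ \varepsilon\sum_{x,y}|T(x,y)|+\sum_x\Big|\sum_yT(x,y)\Big|+\sum_y\Big|\sum_xT(x,y)\Big|.$$

*Proof.* See Appendix B.3. ∎

### 4.3 Illustrative Examples

Both functions below have a constant row, so they are fair for each fixed $n$ by Asharov et al. (2015). In both examples $f$ and $T$ are symmetric, so it suffices to check the first hypothesis of Proposition 4.

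**Example 2: Inner Product.** Let $f(x,y)=\langle x,y\rangle\bmod2$ on $\{0,1\}^n$. Put $T=2f-1$ when $x$ and $y$ are both nonzero, and $T=0$ otherwise. For $x\ne0$,
$$\sum_yT(x,y)f(x',y)=2^{n-1}\,\mathbf 1[x'=x],\qquad\sum_yT(x,y)=1.$$
Proposition 4 gives $\mu_\varepsilon(f)\le2\varepsilon+2^{2-n}$. By Proposition 1, every $\varepsilon$-secure protocol satisfies
$$\frac1{2r+2}\le8\varepsilon+2^{2-n}.$$
With polynomially many messages, the error is therefore $\Omega(1/r)$.

**Example 3: Set Disjointness.** Let $f(x,y)=\mathbf 1[x\cap y=\emptyset]$ for $x,y\subseteq[n]$, and fix $k\le n$. Put $T(x,y)=(-1)^{|x\cap y|}$ if $x\cup y=[k]$, and $T(x,y)=0$ otherwise. For $x\subseteq[k]$, the nonzero entries of row $x$ occur at $y=([k]\setminus x)\cup S$ with $S\subseteq x$. Inclusion–exclusion gives
$$\sum_yT(x,y)f(x',y)=\mathbf 1\big[x'\cap[k]=x\big],\qquad\sum_yT(x,y)=\mathbf 1[x=\emptyset].$$
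Since $\sum Tf=2^k$ and $\sum|T|=3^k$, we obtain $\mu_\varepsilon(f)\le(3/2)^k\varepsilon+2^{1-k}$.

Suppose $8(r+1)\le2^n$, and take the least $k$ with $2^k\ge8(r+1)$. Proposition 1 gives $\frac1{4(r+1)}\le4(3/2)^k\varepsilon$. Hence $\varepsilon=\Omega(r^{-\log_23})$.

## 5 Extension: Protocols without a Dealer

Our lower bounds already cover the plain model. Our protocols can be moved to it by the transformation of Gordon et al. (2011), which assumes enhanced trapdoor permutations. The parties run a protocol that is secure with abort to obtain authenticated secret shares of all the dealer's messages. They then open these messages in order. Aborting the first step corresponds to stopping the dealer before its first message. Withholding or altering a share corresponds to stopping it later.

The transformation requires an efficient dealer and simulator. In Proposition 3, both are efficient when $N$ is polynomial. In Proposition 2, the simulator does not rewind. It suffices there to know the anchors and to do the following in polynomial time:

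- recognize constant inputs;
- evaluate $f$, the six functions in Definition 2, and the row sums of $\Lambda$ and $\Gamma$;
- sample from the normalized rows of $\Lambda$ and $\Gamma$.

On an exponential domain this is an additional hypothesis. Theorem 1 characterizes the number of messages and does not bound local computation.

## 6 Conclusion

The size of the domain creates an obstacle to fairness that the theory for fixed domains does not detect. It rules out completely fair comparison, disjointness and inner product on $n$-bit inputs. For anchored functions, including all monotone ones, it is the only obstacle, and one linear program determines the number of messages up to a polynomial.

We have not proved a converse for functions without anchors, where Cleve's obstruction can also arise. We also leave open whether the square in Theorem 1 is needed.

## References

Agrawal, S., and M. Prabhakaran (2013). On fair exchange, fair coins and fair sampling. *CRYPTO*.

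Asharov, G. (2014). Towards characterizing complete fairness in secure two-party computation. *TCC*.

Asharov, G., A. Beimel, N. Makriyannis, and E. Omri (2015). Complete characterization of fairness in secure two-party computation of Boolean functions. *TCC*.

Asharov, G., Y. Lindell, and T. Rabin (2013). A full characterization of functions that imply fair coin tossing and ramifications to fairness. *TCC*.

Cleve, R. (1986). Limits on the security of coin flips when half the processors are faulty. *STOC*.

Gordon, S. D., C. Hazay, J. Katz, and Y. Lindell (2011). Complete fairness in secure two-party computation. *Journal of the ACM* 58(6), Article 24. Preliminary version in *STOC* 2008.

Gordon, S. D., and J. Katz (2012). Partial fairness in secure two-party computation. *Journal of Cryptology* 25(1). Preliminary version in *EUROCRYPT* 2010.

Makriyannis, N. (2014). On the classification of finite Boolean functions up to fairness. *SCN*.

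Yao, A. C. (1982). Protocols for secure computations. *FOCS*.

## A Omitted Proofs for Section 3

### A.1 Proof of Lemma 1

A simulator for $P_1$ with a one-bit output is described by two objects. One is the law $p$ of its submitted input. The other is the probability $k(x',z)$ that it outputs $1$ after submitting $x'$ and receiving $z$. Neither depends on $y$.

*Part 1.* Fix $x$ and $t$. Let $(p,k)$ simulate the simple adversary that runs to the end on input $x$ and outputs $a_t$. In the real execution, $P_2$ outputs $f(x,y)$ with probability at least $1-\varepsilon$. Hence, for every $y$,
$$\Pr_{x'\sim p}\big(f(x',y)\ne f(x,y)\big)\le2\varepsilon.$$
Also, $\Pr(a_t=1\mid x,y)\approx_\varepsilon\sum_{x'}p(x')k(x',f(x',y))$. Setting $A_t^z(x)=\sum_{x'}p(x')k(x',z)$ gives the first of the relations
$$\Pr(a_t=1\mid x,y)\approx_{3\varepsilon}A_t^{f(x,y)}(x),\qquad\Pr(b_t=1\mid x,y)\approx_{3\varepsilon}B_t^{f(x,y)}(y).\tag{3}$$
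The second follows symmetrically.

The rest of the proof uses only (3), so we may choose the numbers conveniently. Before $P_1$ receives a message, the law of its backup does not depend on $y$, and we take $A_t^0=A_t^1=\Pr(a_0=1\mid x)$. After its last message, correctness lets us take $A_t^z=z$. We keep $A_t$ unchanged when a message goes to $P_2$. The same choices for $B_t$ complete Part 1.

*Part 2.* Now let $(p,k)$ simulate the simple adversary that has input $x$, quits at $t$ and outputs $a_t$. Put
$$\kappa(x')=k(x',1)-k(x',0)\in[-1,1],\qquad k_0=\sum_{x'}p(x')k(x',0)\in[0,1].$$
Compare the real and ideal laws of each of the two output bits, and use (3). For every $y$,
$$B_t^0(y)+e_t(y)f(x,y)\approx_{4\varepsilon}\sum_{x'}p(x')f(x',y),$$
$$A_t^0(x)+d_t(x)f(x,y)\approx_{4\varepsilon}k_0+\sum_{x'}p(x')\kappa(x')f(x',y).$$
Subtracting gives (1), with $\Lambda_t(x,x')=p(x')(1-\kappa(x'))$ and $u_t(x)=A_t^0(x)-k_0$. Exchanging the parties gives (2). ∎

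### A.2 Proof of Proposition 1

Definition 2 is symmetric in the parties, so assume that the first message goes to $P_1$. Add an empty message if necessary, so that there are $2k\le r+1$ messages. Define
$$G=\sum_{i=1}^kd_{2i},\qquad H=\sum_{i=1}^ke_{2i}-\tfrac12.$$
Since $e_{2k}=1$, both functions take values in $[-k,k]$.

By Lemma 1, $d_{2i-1}=d_{2i}$, $e_{2i-1}=e_{2i-2}$ and $e_0=0$. Therefore
$$\sum_{t\text{ odd}}(e_t-d_t)=H-G-\tfrac12,\qquad\sum_{t\text{ even}}(d_t-e_t)=G-H-\tfrac12,$$
where $t$ ranges over $1,\dots,2k$.

Sum (1) over odd $t$ and (2) over even $t$, and divide both sums by $2k$. The result is (R1)–(R2) with tolerance $4\varepsilon$ and
$$g=\frac{G+k}{2k},\qquad h=\frac{H+k}{2k},\qquad\mu=\frac1{4k}\ge\frac1{2r+2}.$$
The resulting matrices have row sums at most $1$, and $u,v,\bar u,\bar v$ have absolute value at most $\frac12$. ∎

### A.3 Proof of Proposition 2

Choose $m=O(\mu^{-1}\log(1/\varepsilon))$ and $\ell=O(\mu^{-2}\log(1/\varepsilon))$ so that
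$$\pi_1\le(1+c)^{1-m}\le\varepsilon/4,\qquad\Pr(i^*\ge\ell)=(1-\alpha)^{\ell-1}\le\varepsilon/4.$$
Honest parties both output $z$ when $i^*<\ell$, which gives correctness.

For security, we may fix the adversary's coins. We first treat a corrupted $P_1$. Let $x$ be the input it gives the dealer.

**Step 1: The simulator.** The simulator generates the messages to $P_1$ as the dealer would. The first time it needs $z$, it submits $x$ and receives $z$. We say that it then *consults* $z$.

To generate a biased hint, it draws $U$ uniformly from $[0,1]$ and outputs $1$ if $U<\frac12-\eta\bar u(x)+\eta g(x)z$. This requires $z$ only when $U$ lies in an interval of length $\eta g(x)$. Otherwise $z$ is first needed in round $i^*$.

A *view* $V$ is the sequence of messages that $P_1$ has received up to some point. If the execution ends at $V$ and $z$ has not been consulted, the simulator submits an input drawn from a law $\lambda_V$, chosen below.

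Let $w_z(V)$ be the probability that the dealer generates $V$ when the output is $z$. Let $n(V)$ be the probability that the simulator generates $V$ without consulting $z$. Then $n$ does not depend on $z$, and $n\le\min\{w_0,w_1\}$. Define
$$\xi=\tfrac12(w_0+w_1)-n\ge0.$$
Each view has the same probability in the real and ideal executions. Moreover,
$$\Pr\nolimits_{\rm ideal}(V,\ P_2\text{ outputs }1)=(w_1-n)z+n\sum_{x'}\lambda_V(x')f(x',y)\tag{4}$$
if the execution ends at $V$. When $y$ is constant, the honest output is the same constant in both executions, so the simulation is exact. Assume from now on that $y$ is nonconstant.

**Step 2: A sufficient condition.** Call $V$ *good* if there is a number $\theta\in[0,n]$, independent of $y$, such that when the execution ends at $V$,
$$\Pr\nolimits_{\rm real}(V,\ P_2\text{ outputs }1)=\tfrac12w_z+\theta\eta\big(h(y)z-v(y)\big)\tag{5}$$
and
$$\xi\le\theta\eta\big(g(x)+\mu\big).\tag{6}$$
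We claim that at a good view, some $\lambda_V$ makes (4) and (5) differ by at most $n\varepsilon/8$.

Put $\zeta=\theta\eta(g(x)+\mu)-\xi$. Then $\zeta\ge0$ and $\xi+\zeta\le2\theta\eta$. For $z\in\{0,1\}$ we have $\frac12w_z-(w_1-n)z=\frac12w_0-\xi z$. Hence (5) minus $(w_1-n)z$ equals
$$\tfrac12w_0+\zeta z+\theta\eta\Big[\big(h(y)-g(x)-\mu\big)z-v(y)\Big].$$
By (R1), this is within $\theta\eta\varepsilon\le n\varepsilon/8$ of
$$\Big(\tfrac12w_0+\theta\eta u(x)\Big)+\zeta f(x,y)+\theta\eta(\Lambda f)(x,y).\tag{7}$$

Form a measure on $X$ by adding three parts:

- mass $\frac12w_0+\theta\eta u(x)$ at the anchor $x_1$;
- mass $\zeta$ at $x$;
- mass $\theta\eta\Lambda(x,x')$ at each $x'$.

The first mass is nonnegative because $w_0\ge n\ge\theta$. Since $w_0\le n+2\xi$, the total mass is at most
$$\tfrac12n+\xi+\zeta+2\theta\eta\le\tfrac12n+4\theta\eta\le n.$$
Add mass at the anchor $x_0$ to bring the total to $n$, and call the result $n\lambda_V$. Since $f(x_b,y)=b$, the sum $n\sum_{x'}\lambda_V(x')f(x',y)$ equals (7). This proves the claim.

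**Step 3: The views of $P_1$.** Set aside the views whose hint arrived in message $1$. They have total probability at most $\pi_1$, and we choose $\lambda_V$ arbitrarily there. Put $\pi_{m+1}=0$. The other views are of four kinds.

*(a) No hint has arrived.* This includes the empty view. Party $P_2$ has no hint either, and outputs a fair coin. The view is good with $\theta=\xi=0$.

*(b) Phase 1, with a hint that arrived in message $j\ge2$.* Put $q=\pi_{j-1}/2$. The case $\tau=j-1$ contributes probability $q$ to the view without consulting $z$, and $P_2$ then holds the biased hint. In the case $\tau=j$, the backup of $P_2$ is uniform and independent of the view. So (5) holds with $\theta=q\le n$.

Since $\pi_j\le2(1+c)q$, and a biased hint takes each value with probability at most $\frac34$,
$$\xi=\tfrac12\pi_j\eta g(x)\le q\eta\big(g(x)+\tfrac\mu4\big),\qquad w_z\le q+\tfrac34\pi_j\le3q.\tag{8}$$
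Thus the view is good.

*(c) Round $i$ of Phase 2, with no "final" message.* Then $i^*\ge i$. The earlier rounds of Phase 2 multiply all probabilities by a common factor that does not depend on $z$, and we omit it. Let $n,w_z,\xi,q$ refer to the Phase 1 part of the view.

If the current message is blank, then $P_2$ still uses its hint. All quantities in case (b) are multiplied by $(1-\alpha)(1-c)$, so the view is good.

Suppose the current message is a candidate $s$, and put $c'=(1-\alpha)c/2$. The quantities for the extended view are
$$n'=c'n,\qquad w_z'=\big(c'+\alpha\mathbf 1[z=s]\big)w_z,\qquad\xi'=c'\xi+\tfrac12\alpha w_s.$$
If $i=i^*$, then $P_2$ has been reset and outputs a fair coin. Otherwise it outputs its hint. Hence (5) holds with $\theta'=c'q\le n'$.

Our parameters satisfy $\alpha\le(1-\alpha)\mu^2/128=c'\eta\mu/2$. By (8),
$$\xi'\le c'q\eta\big(g(x)+\tfrac\mu4\big)+\tfrac32\alpha q\le\theta'\eta\big(g(x)+\mu\big).$$
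So the view is good.

*(d) A "final" message has arrived.* Then $z$ has been consulted, and $P_2$ outputs $z$ in both executions.

The views at which the execution ends describe disjoint events, so their values $n(V)$ sum to at most $1$. The total variation distance is therefore at most $\varepsilon/8+\pi_1\le\varepsilon$.

**Step 4: A corrupted $P_2$.** Use the symmetric simulator, with (R2) and the anchors $y_0,y_1$. It consults $z$ either to generate the hint or in round $i^*+1$. In (5), the term $h(y)z-v(y)$ becomes $g(x)z-\bar u(x)$. In (6), $g(x)$ becomes $h(y)$. Step 2 and cases (a) and (b) carry over unchanged.

Consider a round $i\le i^*$ of Phase 2. The messages to $P_2$ in this phase are so far independent of $z$ and of Phase 1. They multiply all probabilities by a common factor, which we again omit.

If $i=1$, the backup of $P_1$ is its hint, and case (b) applies. If $i>1$, its backup is a uniform candidate with probability $c$, independently of the view, and is its hint otherwise. So (5) holds with $\theta=(1-c)q$. Condition (6) follows from $\xi\le q\eta(1+c)h(y)$ and
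$$(1-c)\big(h(y)+\mu\big)-(1+c)h(y)\ge\mu-c\mu-2c\ge0.$$

In a round $i>i^*$, the backup of $P_1$ is already $z$, so the simulation is exact whether or not $P_2$ quits. The only remaining case is that $P_2$ completes the protocol without receiving "final". It has probability at most $\varepsilon/4$, and the simulator may then submit any input if it has not already done so. The total variation distance is at most $\varepsilon/8+\varepsilon/4\le\varepsilon$. ∎

## B Omitted Proofs for Section 4

### B.1 Proof of Theorem 2

Two incomparable rows would form an embedded XOR. The supports of the distinct rows therefore form a chain $S_0\subsetneq\dots\subsetneq S_N$. Label one row with support $S_i$ by $i$. For $j\ge1$, label one column in $S_j\setminus S_{j-1}$ by $j$. Then $f(i,j)=\mathbf 1[i\ge j]$. Every row of $f$ is nonincreasing along the labeled columns, and every column is nondecreasing along the labeled rows.

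With the notation of Lemma 1, put
$$D_t=\sum_{i=1}^{N-1}d_t(i),\qquad E_t=\sum_{j=1}^Ne_t(j).$$

For $1\le i\le N-1$, subtract (1) at $(i,i+1)$ from (1) at $(i,i)$. The term $u_t(i)$ cancels, and $(\Lambda_tf)(i,i)\ge(\Lambda_tf)(i,i+1)$ because $\Lambda_t\ge0$. Hence
$$d_t(i)\le e_t(i)+B_t^0(i)-B_t^0(i+1)+16\varepsilon.$$
Summing over $i$ and using $B_t^0(N)+e_t(N)=B_t^1(N)$ gives
$$D_t-E_t\le B_t^0(1)-B_t^1(N)+16\varepsilon N\le1+16\varepsilon N.$$

Similarly, for $1\le j\le N$, subtract (2) at $(j-1,j)$ from (2) at $(j,j)$. This gives
$$e_t(j)\le d_t(j)+A_t^0(j)-A_t^0(j-1)+16\varepsilon.$$
Summing over $j$ gives
$$E_t-D_t\le A_t^1(N)-A_t^0(0)+16\varepsilon N\le1+16\varepsilon N.$$

Each message leaves one of $D_t,E_t$ unchanged. So it raises $\max\{D_t,E_t\}$ by at most $1+16\varepsilon N$. Since $D_0=E_0=0$ and $E_r=N$, we obtain $N\le r(1+16\varepsilon N)$, which is the stated bound. ∎

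### B.2 Proof of Proposition 3

Place input $x$ at position $2x$ and input $y$ at position $2y-1$. The positions $0,\dots,2N$ belong alternately to the two parties. The output is $1$ exactly when the position of $P_1$ is larger.

For $t=1,\dots,N$, let $I_t=[N-t+1,\,N+t-1]$. Message $t$ goes to the party that owns the endpoints of $I_t$. It contains $f(x,y)$ if that party's position lies in $I_t$, and is blank otherwise. A party that has been told the output uses it as its backup. Any other party acts as if its opponent's position were $N-\frac12$.

Message $N$ informs $P_2$ whatever its input. Message $N-1$ informs $P_1$ unless $x\in\{0,N\}$, and in those two cases its default is correct. So the protocol is correct.

Suppose a corrupted party quits after receiving message $t$. Let $p$ be its position, and let $p'$ be the point of $I_t$ nearest to $p$. Then $p'$ is a valid position for that party. We claim that the honest backup is the result of comparing the honest position with $p'$. The honest position is not an endpoint of $I_t$, so there are two cases.

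- If it lies in the interior of $I_t$, then message $t-1$ gave the honest party the true output. The points $p$ and $p'$ lie on the same side of it.
- If it lies outside $I_t$, then the honest party uses its default. The points $p'$ and $N-\frac12$ lie on the same side of it.

The simulator sends blank messages until the corrupted party is due to be told the output. At that point it submits $p$, and $p'=p$ from then on. If the party quits earlier, the simulator submits $p'$. If the party quits before the first message, the simulator submits whichever of the positions $N-1$ and $N$ belongs to it. If the protocol ends without a quit and nothing has been submitted, the simulator submits $p$. In every case, the view and the honest output are exactly those of the real execution. ∎

### B.3 Proof of Proposition 4

Adding (R1) and (R2) gives
$$-2\mu f(x,y)\approx_{2\varepsilon}(\Lambda f)(x,y)+(\Gamma f)(x,y)+(u+\bar u)(x)+(v+\bar v)(y).$$
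Multiply by $T(x,y)$ and sum over $x$ and $y$. The terms containing $\Lambda$ and $\Gamma$ are nonnegative, by the hypotheses on $T$ and because $\Lambda,\Gamma\ge0$. Since $|u+\bar u|\le2$ and $|v+\bar v|\le2$,
$$-2\mu\sum_{x,y}T(x,y)f(x,y)\ \ge\ -2\sum_x\Big|\sum_yT(x,y)\Big|-2\sum_y\Big|\sum_xT(x,y)\Big|-2\varepsilon\sum_{x,y}|T(x,y)|.$$
Dividing by $-2$ and taking $\mu=\mu_\varepsilon(f)$ proves the proposition. ∎
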